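# CLASSIFICATION OF NULL-HOMOTOPIC LINKS UP TO STABLE CONCORDANCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two links in a 3-manifold $M$ are stably concordant if they cobound annuli in $M\times I$ that can be embedded after connected sums with $S^2\times S^2$. R. Schneiderman classified null-homotopic links up to this relation under two hypotheses, one on torsion in $\pi_1M$ and one on symmetries of the linking numbers, and asked for a treatment without them. We give a complete classification of null-homotopic links in every compact oriented 3-manifold by explicit numerical invariants. We also show that for arbitrary links stable concordance is generated by one local move, the band-pass move.

## 1. Introduction

Manifolds and embeddings are smooth. Throughout, $M$ is a compact connected oriented 3-manifold, possibly with boundary, $\widetilde M$ is its universal cover, and $\pi$ is the group of deck transformations. Links are ordered and oriented, and lie in the interior. A *lift* of a link or surface is a component of its preimage in the universal cover.

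A *band* of a link is a pair of adjacent, oppositely oriented strands. A *pass-move* [5] pushes one band through another. Call a band *good* if, seen in $\widetilde M$, its two strands lie on one lift. A *band-pass move* is a pass-move between two good bands. Two links are *band-pass equivalent* if they are related by band-pass moves and isotopies. For $M=S^3$ this is the usual notion [8].

Links $L$ and $L'$ are *stably concordant* [13] if they cobound immersed annuli in $M\times I$ that are homotopic rel boundary to disjoint embedded annuli in $(M\times I)\#k(S^2\times S^2)$ for some $k$.

**Theorem 1.1.** *Two links in $M$ are stably concordant if and only if they are band-pass equivalent.*

For $M=S^3$, band-pass equivalence was classified by T. Martin [8] when the linking numbers vanish, and by J.-B. Meilhan and A. Yasuhara [10] in general. That it implies stable concordance in $S^3$ was observed by A. Conway and M. Nagel [1].

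Now let $L=K_1\cup\cdots\cup K_n$ have null-homotopic components. Put $S=\pi\times\{1,\dots,n\}$, with $\pi$ acting on the left. Choose a lift $K_{(1,i)}$ of each $K_i$ and set $K_{(g,i)}=gK_{(1,i)}$. Other choices differ by an element of the group $\Psi\cong\pi^n$ of permutations $(g,i)\mapsto(g\psi_i,i)$ of $S$. The stabilizer $\Gamma_A\subset\pi$ of a finite set $A\subset S$ acts freely on $A$, so its order divides $|A|$.

For distinct $a,b\in S$, let $\ell(a,b)$ be the linking number of $K_a$ and $K_b$ in $\widetilde M$. In Section 2 we equip $L$ with a *marking* and define $\Theta=(t,\alpha,\beta)$. It consists of triple linking numbers $t(a,b,c)\in\mathbb R$, Arf invariants $\alpha(a)\in\mathbb Z_2$, and reduced Arf invariants $\beta(a,b)\in\mathbb Z_2$. These are $\pi$-invariant functions of distinct elements of $S$.

Fix $x_0\in\operatorname{int}\widetilde M$. A $\pi$-invariant function $f:S\times S\to\mathbb Z$ is *admissible* if it has the following property. For each $a$ there is a locally constant integer function $\varphi$, defined outside a compact subset of $\operatorname{int}\widetilde M$, such that $f(a,(g,j))=\varphi(gx_0)$ for all but finitely many $(g,j)$. If $\pi_2M=0$, this says that $f(a,\cdot)$ is constant outside a finite set. Define $\delta_\ell f=(t_f,0,\beta_f)$ by

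$$t_f(a,b,c)=\ell(b,c)\big(f(a,b)-f(a,c)\big)+\ell(c,a)\big(f(b,c)-f(b,a)\big)+\ell(a,b)\big(f(c,a)-f(c,b)\big),$$

$$\beta_f(a,b)=\ell(a,b)\big(f(a,a)+f(a,b)+f(b,a)+f(b,b)\big)\pmod 2 .$$

**Theorem 1.2.** *Let $L$ and $L'$ be $n$-component links in $M$ with null-homotopic components. Choose any markings, with invariants $(\ell,\Theta)$ and $(\ell',\Theta')$. The following are equivalent.*

(i) *$L$ and $L'$ are stably concordant.*

(ii) *$L$ and $L'$ are band-pass equivalent.*

(iii) *There are $\psi\in\Psi$ and an admissible $f$ such that $\ell'\circ\psi=\ell$ and $\Theta'\circ\psi-\Theta=\delta_\ell f$.*

Here $\psi$ acts on every argument. Schneiderman [13] characterized stably slice links in all $M$ and classified knots in a surface times a circle. For null-homotopic links, his classification [13, Theorem 3] assumes that $\pi$ is torsion-free and that the stabilizer of the linking data in $\Psi$ is *untwisted*, meaning that it fixes each term of that data. His invariant compares a link with a chosen base link, and a twisted stabilizer can move the base link. After his theorem he asks for a general way to handle the resulting indeterminacy, and for an extension to groups with torsion.

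Theorem 1.2 answers both questions. No base link is used, so $\Psi$ acts simply by permuting indices. For links with essential components Theorem 1.1 applies, but we do not give numerical invariants.

Let $D$ be the group of $\pi$-invariant triples $(t,\alpha,\beta)$ supported on finitely many orbits, such that $\beta$ is symmetric, $t$ is alternating, and $t(a,b,c)\in|\Gamma_{\{a,b,c\}}|\mathbb Z$. Thus $D$ has one summand $\mathbb Z$ for each orbit of 3-element subsets of $S$, and one summand $\mathbb Z_2$ for each orbit of 1- or 2-element subsets.

**Theorem 1.3.** (i) *A symmetric $\pi$-invariant integer function $\ell$ is the linking function of a link if and only if it is supported on finitely many orbits and $\ell(a,b)$ is even whenever $\Gamma_{\{a,b\}}\ne1$.*

(ii) *The values of $\Theta$ on marked links with a given $\ell$ form exactly one coset of $D$.*

So the stable concordance classes with linking function $\ell$ are the orbits of the stabilizer of $\ell$ in $\Psi$ on this coset, taken modulo the elements $\delta_\ell f$.

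**Corollary 1.4.** *In $\mathbb{RP}^3$, the stable concordance classes of null-homotopic knots correspond bijectively, through $(\ell,\alpha,\beta)$, to $2\mathbb Z\times\mathbb Z_2\times\mathbb Z_2$. In $L(3,1)$, there are exactly $4|k|$ classes of null-homotopic knots whose lifts have pairwise linking number $k\neq0$.*

## 2. Preliminaries

This section defines the invariants and gathers the lemmas used in Section 3.

Let $C$ be a union of disjoint embedded annuli from $L$ to $L'$ in $W=(M\times I)\#k(S^2\times S^2)$. Call $C$ *neutral* if every lift of $C$ has intersection number zero with every lift of the $2k$ factor spheres.

**Lemma 2.1.** *Two links are stably concordant if and only if they cobound neutral annuli.*

**Proof.** Annuli in $M\times I$ miss the factor spheres, and intersection numbers are unchanged by homotopy rel boundary. This gives the 'only if' part.

Conversely, let $C$ be neutral and transverse to the spheres. The complement $W^\circ$ of the spheres is $M\times I$ with $k$ points removed. Hence $\pi_1W^\circ=\pi$, and $\pi_2(W,W^\circ)\cong H_2(\widetilde W,\widetilde W^\circ)$ is detected by intersection numbers with lifted spheres.

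If an annulus meets a sphere, then one of its lifts meets one lifted sphere in two points of opposite signs. Join them by a path in the lifted annulus. The projection of this path is homotopic in the annulus to an embedded arc missing the other intersection points. A disk neighborhood of the arc represents zero in $\pi_2(W,W^\circ)$, so a homotopy removes the two points. By induction, $C$ is homotopic into $W^\circ$. $\Box$

A *fusion* of $L$ with a link $O$ is obtained from $L\cup O$ by surgery along disjoint oriented bands. We require that the bands join the components into a forest, each tree of which contains exactly one component of $L$. If the components of $O$ are null-homotopic, the edges of each such band form a good band of the resulting link.

**Lemma 2.2.** *If $O$ bounds disjoint disks missing $L$, then any fusion of $L$ with $O$ is band-pass equivalent to $L$.*

**Proof.** We may assume that the bands meet the interiors of the disks in ribbon arcs, and we induct on their number. If there are none, the fusion is isotopic to $L$.

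Otherwise, slide a ribbon arc of a band $b$ inside its disk until it is next to a point $x\in O$. The tree containing $x$ gives a path from $x$ to $L$. Deform it to an embedded path whose interior misses the disks, the bands and $L$. Push a thin finger of $L$ along this path until its tip is next to $x$. After a half twist of the finger if necessary, the tip and the strand through $x$ are oppositely oriented. By the choice of path, they form a good band of the fusion.

Pass $b$ through this band, out of the disk. This is a band-pass move. The finger misses the disks, so the result is again a fusion of $L$ with $O$, up to isotopy, and it has one ribbon arc fewer. $\Box$

Fix a spin structure on $M$. A co-oriented surface in a spin 3-manifold inherits a spin structure, and the Arf invariant identifies $\Omega_2^{\rm spin}$ with $\mathbb Z_2$. The *level surface* of a map to $\mathbb R/\mathbb Z$ is the preimage of $1/2$, after a small perturbation rel boundary if needed. Let $\mathbb T^k$ be $(\mathbb R/\mathbb Z)^k$ with the spin structure for which the coordinate circles bound. A primitive curve $(p,q)$ in $\mathbb T^2$ is then non-bounding exactly when $pq$ is odd.

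**Lemma 2.3.** (i) *The level surface of $u+qv+rw$ in $\mathbb T^3$ has Arf invariant $qr \bmod 2$.*

(ii) *A closed oriented surface embedded in a spin 3-manifold with finite fundamental group has Arf invariant zero.*

**Proof.** (i) The surface is a torus with basis $(-q,1,0)$, $(-r,0,1)$. Its quadratic form takes the values $q$ and $r$ on these curves.

(ii) By the loop theorem the surface compresses to a union of spheres, and compressions are spin bordisms. $\Box$

For the rest of this section, links have null-homotopic components. A *marking* of $L$ consists of the following data.

1. Lifts $K_a$, $a\in S$, as in Section 1.
2. Disjoint tubular neighborhoods $N_i=S^1\times D^2$, with longitude and meridian coordinates $(s,m)$ on $\partial N_i$. Each lifted longitude is required to have linking number zero with the corresponding $K_a$. We write $N_a$ for the lifted tubes, $E$ for the exterior of the $N_i$, and $\widetilde E$ for its preimage in $\widetilde M$.
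3. Spin isomorphisms $\partial N_i\cong\mathbb T^2$ covering these coordinates.
4. Smooth maps $\theta_a:\widetilde E\to\mathbb R/\mathbb Z$, $a\in S$, each zero outside a compact subset of $\operatorname{int}\widetilde M$, such that $\theta_{ga}(gx)=\theta_a(x)$ and
$$\theta_a=m\ \text{ on }\partial N_a,\qquad \theta_a=\ell(a,b)s\ \text{ on }\partial N_b\quad(b\ne a).$$

Markings exist. Take a Seifert surface in $\widetilde M$ for each $K_{(1,i)}$. It shows that the longitude is a bounding circle, as is the meridian, so item 3 is possible. Its dual map gives $\theta_{(1,i)}$ after a homotopy near finitely many tori.

Extend $\theta_a$ over $N_b$, $b\neq a$, by $\ell(a,b)s$. For distinct $a,b,c$ put
$$t(a,b,c)=\int_{\widetilde E}d\theta_a\wedge d\theta_b\wedge d\theta_c .$$
This is an equivariant form of the description of triple linking numbers by Seifert surfaces [11]. For vanishing linking numbers compare [3].

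For $|A|=1$ or $2$, let $\Sigma_A$ be the level surface of $\theta_A=\sum_{a\in A}\theta_a$ in
$$\Big(\widetilde M-\bigcup_{a\in A}\operatorname{int}N_a\Big)\Big/\Gamma_A .$$
It is compact. Its boundary consists of copies of the spin circle $\gamma_k=\{m+ks=1/2\}\subset\mathbb T^2$, where $k=0$ for $A=\{a\}$ and $k=\ell(a,b)$ for $A=\{a,b\}$. The circle $\gamma_k$ bounds exactly when $k$ is even.

If $|A|=1$ or $\Gamma_A\ne1$, there is only one boundary circle. It bounds $\Sigma_A$, so $k$ is even, and we cap it with a disk. Otherwise we cap $\Sigma_A$ with a spin null-bordism of $\gamma_k\sqcup\gamma_k$, fixed once and for all for each $k$. For the ordered pair $(a,b)$, the first copy is glued to $\partial N_a$. Write $\widehat\Sigma_A$ for the closed surface, and set
$$\alpha(a)=\operatorname{Arf}\widehat\Sigma_{\{a\}},\qquad \beta(a,b)=\operatorname{Arf}\widehat\Sigma_{A}+\sum_{c\in A/\Gamma_A}\alpha(c)\quad(A=\{a,b\}).$$
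Homotopies of the $\theta_a$ with compact support, rel boundary, do not change $\Theta$. Changing the lifts replaces $(\ell,\Theta)$ by $(\ell\circ\psi,\Theta\circ\psi)$ for some $\psi\in\Psi$.

The next lemma describes the remaining choices. The effect of odd linking numbers on $\beta$ is analogous to the effect of twisting a band in a band sum, found by T. Shibuya and A. Yasuhara [14, Lemma 2.6].

**Lemma 2.4.** *The invariants of the markings of $L$ with given lifts are exactly the triples $\Theta+\delta_\ell f$ with $f$ admissible.*

**Proof.** Any two choices in item 2 are related by an ambient isotopy preserving $L$, so we keep the tubes fixed.

Let $\theta_a$ and $\theta'_a$ be two choices in item 4. Their difference extends by zero over all the tubes. Since $\widetilde M$ is simply connected, it lifts to a function $\varphi_a:\widetilde M\to\mathbb R$, and we choose these lifts equivariantly. Each $\varphi_a$ is integer-valued on the tubes and outside a compact set. Hence $f(a,b)=\varphi_a(N_b)$ is admissible. Conversely, every admissible $f$ extends to such functions $\varphi_a$.

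Replace $\theta_a$ alone by $\theta_a+\varphi_a$. By Stokes' theorem, $t(a,b,c)$ changes by
$$\sum_{d\in S}f(a,d)\int_{\partial N_d}d\theta_b\wedge d\theta_c=\varepsilon\,\ell(b,c)\big(f(a,b)-f(a,c)\big),$$
where $\varepsilon=\pm1$ depends only on orientation conventions. Changing $\theta_b$ and $\theta_c$ in turn, we find that the total change is $\varepsilon t_f$.

For the Arf invariants, consider the homotopy $\theta_A+\tau\sum_{a\in A}\varphi_a$, $0\le\tau\le1$. Restrict it to a large compact submanifold $Q$, outside which $\theta_A=0$ and the $\varphi_a$, $a\in A$, are integer-valued. The preimage of $1/2$ is a spin bordism from $\Sigma_A$ to $\Sigma'_A$, with two kinds of side boundary.

Over the outer components of $\partial Q$, the side boundary consists of parallel copies of those components. These contribute zero by Lemma 2.3(ii).

Over $\partial N_c$, $c\in A$, it is the level surface of $m+ks+r_c\tau$, where $r_c=\sum_{a\in A}f(a,c)$. Closing this up with $\gamma_k\times I$ gives the level surface of the same linear form in $\mathbb T^3$. It contributes $kr_c$ by Lemma 2.3(i).

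So $\alpha$ is unchanged, and $\beta$ changes by $\beta_f$. When $\Gamma_A\neq1$, both the change and $\beta_f$ vanish because $k$ is even. The total change is therefore $\delta_\ell(\varepsilon f)$.

Finally, change the spin isomorphism on $\partial N_i$. This reglues the corresponding circles $\gamma_k$ by their nontrivial spin automorphism, and each regluing changes the Arf invariant by $k \bmod 2$. The effect is $\delta_\ell f$, where $f(a,a)=1$ for $a\in\pi\times\{i\}$ and $f=0$ otherwise. $\Box$

We shall compare two links by gluing their exteriors and taking a bordism class, as C. Davis, M. Nagel, P. Orson and M. Powell did for triple linking numbers in $S^3$ [2].

Let $T\subset(\mathbb R/\mathbb Z)^S$ be the union of the finite coordinate tori, with the weak topology, and let $\pi$ permute the coordinates. Put $B=E\pi\times_\pi T$. The fixed point $0\in T$ gives a section $B\pi\subset B$. A map from a compact manifold $Y$ to $B$ amounts, up to homotopy, to a $\pi$-cover $\widetilde Y$ with an equivariant family of compactly supported maps $\theta_a:\widetilde Y\to\mathbb R/\mathbb Z$.

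For a closed spin 3-manifold $Y$ over $B$, define $\Theta(Y)$ by the formulas above, using $\widetilde Y$ and $\widetilde Y/\Gamma_A$. No capping is needed, and $\Theta(Y)$ is a bordism invariant.

**Lemma 2.5.** *The map $\Theta$ is an isomorphism from the kernel of $\Omega^{\rm spin}_3(B)\to\Omega^{\rm spin}_3(B\pi)$ onto $D$.*

**Proof.** Let $e_a$ denote the $a$-th coordinate direction of $T$. For any $a,b,c\in S$, let $y(a,b,c)$ be the class of
$$\mathbb T^3\to T\subset B,\qquad (u,v,w)\mapsto ue_a+ve_b+we_c .$$
It lies in the kernel because $\Omega_3^{\rm spin}=0$. Put $y_A=y(a,a,a)$, $y(a,a,b)$ or $y(a,b,c)$ for $A=\{a\}$, $\{a,b\}$ or $\{a,b,c\}$ respectively.

The $\pi$-cover of $\mathbb T^3$ is a disjoint union of translates. On each of them $\theta_{A'}$ is a linear form with coefficients $0$ or $1$. By Lemma 2.3(i), its level surface has Arf invariant $1$ exactly when all three coefficients are $1$. Also $t(a,b,c)=|\Gamma_A|$ on $y(a,b,c)$ when $A=\{a,b,c\}$ has three elements. It follows that $\Theta(y_A)$ generates the summand of $D$ belonging to the orbit of $A$.

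Let $B^{(j)}\subset B$ be the set of points with at most $j$ nonzero coordinates. Then $B^{(0)}=B\pi$. The quotient $B^{(j)}/B^{(j-1)}$ is a wedge, over the orbits of $j$-element sets $A$, of the Thom spaces of $\mathbb R^A$ over $B\Gamma_A$. The reduced groups $\Omega^{\rm spin}_3$ of these Thom spaces are as follows.

- For $j\ge4$ the group is zero.
- For $j=3$ the group $\Gamma_A$ preserves orientation, and we get $\mathbb Z$, generated by the image of $y_A$.
- For $j=2$ and $\Gamma_A=1$ we get $\Omega_1^{\rm spin}=\mathbb Z_2$. It is generated by the image of $y_A$, since the circle $\{u+v=w=1/2\}$ is non-bounding.
- For $j=2$ and $\Gamma_A=\mathbb Z_2$, the Atiyah–Hirzebruch spectral sequence has two terms in degree 3. They are $H_0(\mathbb Z_2;\Omega_1^{\rm spin})=\mathbb Z_2$ and $H_1(\mathbb Z_2;\mathbb Z^-)=0$, where $\mathbb Z^-$ is the sign module. So the group has order at most two and comes from the bottom cell. It is again generated by the image of $y_A$.
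- For $j=1$ we get $\Omega_2^{\rm spin}=\mathbb Z_2$, generated by the image of $y_A$ by Lemma 2.3(i).

Descend the filtration, subtracting multiples of the $y_A$. Every element of the kernel becomes a finite sum $\sum n_Ay_A$ over orbit representatives, plus a class from $B\pi$. Here $n_A\in\{0,1\}$ for $|A|\le2$. The class from $B\pi$ lies in the kernel, so it is zero. Hence $\Theta$ maps the kernel onto $D$, and it vanishes only when all $n_A=0$. $\Box$

Let $L$ and $L'$ be marked links with the same $\ell$. Form the closed spin manifold
$$Y(L,L')=E\cup(\partial E\times I)\cup-E',$$
using the identity on $\partial M$ and the markings on the tori. Glue the covers by matching $\partial N_a$ with $\partial N'_a$. The maps $\theta_a$ and $\theta'_a$ agree on the boundary, so $Y(L,L')$ maps to $B$.

**Lemma 2.6.** *The class of $Y(L,L')$ maps to zero in $\Omega_3^{\rm spin}(B\pi)$, and $\Theta(Y(L,L'))=\Theta-\Theta'$.*

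**Proof.** Attach copies of $S^1\times D^2\times I$ to $M\times I$, joining $N_i\times\{0\}$ to $N'_i\times\{1\}$. The spin structure and the $\pi$-cover extend, and the boundary is $Y(L,L')$. For the second statement, the integrals subtract. The level surfaces in the two exteriors are closed up by identical pieces, so their Arf invariants subtract as well. $\Box$

The last lemma is a special case of a theorem of M. Kreck [7, Theorem 2].

**Lemma 2.7.** *Let $W_0$ and $W_1$ be compact connected spin 4-manifolds with maps to $B\pi$ inducing isomorphisms on $\pi_1$. Suppose that their boundaries are identified compatibly with these structures, and that $W_0\cup-W_1$ is zero in $\Omega_4^{\rm spin}(B\pi)$. Then the identification extends to a diffeomorphism $W_0\#r(S^2\times S^2)\to W_1\#r'(S^2\times S^2)$ for some $r,r'$.* $\Box$

## 3. Proofs of Theorems 1.1, 1.2 and 1.3

The proof of Theorem 1.1 converts annuli with prescribed singular points into local moves. Shibuya described self pass-equivalence in $S^3$ by annuli of a similar kind; see [14, Lemma 2.1].

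**Proof of Theorem 1.1.** A pass-move is the result of surgery on a 0-framed Hopf link in a ball, whose components encircle the two bands [4]. The trace of this surgery is $(M\times I)\#(S^2\times S^2)$. Each factor sphere meets $L\times I$ in two points of opposite signs. If the bands are good, these points lie on one lift, so $L\times I$ is neutral. Stacking such traces and applying Lemma 2.1 proves the 'if' part.

For the converse, let $C$ be neutral annuli from $L$ to $L'$, in general position with the factor spheres. Remove a thin neighborhood of each wedge $S^2\vee S^2$. What remains is $M\times I$ minus $k$ balls. On the boundary of the $j$-th ball, $C$ leaves a link $\Lambda_j$ consisting of 0-framed parallel copies of the components of a Hopf link. There is one copy for each intersection point, oriented according to its sign.

Push the balls down to $M\times\{0\}$ along arcs missing $C$. We obtain a cobordism in $M\times I$ from the split union $L\sqcup\Lambda$ to $L'$, where $\Lambda=\bigsqcup\Lambda_j$. It has $n$ components, each of genus zero.

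By the usual rearrangement of critical points (see [6]), place the minima below the saddles and the saddles below the maxima. The saddles can be taken at one level, as disjoint bands attached to $L\sqcup\Lambda\sqcup O$. Here $O$ is the trivial link created by the minima. For each component of the cobordism choose a spanning tree among these bands, and perform the chosen saddles first. The resulting $n$-component link $J$ is a fusion of $L$ with $\Lambda\sqcup O$.

The part of the cobordism above $J$ consists of annuli without minima. Reading it downwards shows that $J$ is a fusion of $L'$ with a split trivial link. So $J$ is band-pass equivalent to $L'$ by Lemma 2.2.

Each component of $J$ is a core curve of an annulus of $C$. Thus two lifted components of $\Lambda$ are fused into the same lift of $J$ exactly when they lie on the same lift of $C$. By neutrality, the parallel copies of each Hopf component can be divided into oppositely oriented pairs that lie on one lift of $J$. Join the members of these pairs by disjoint arcs in a meridian disk of the solid torus containing the copies. The two bundles of $\Lambda_j$ are now bundles of good bands of $J$.

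Pass one bundle through the other, away from the fusion bands, so as to unlink the Hopf link. This is a sequence of band-pass moves, and it makes $\Lambda_j$ a trivial link in its ball. After doing this for every $j$, we have a fusion of $L$ with a split trivial link. By Lemma 2.2, $J$ is band-pass equivalent to $L$. $\Box$

**Proof of Theorem 1.2.** By Theorem 1.1, (i) and (ii) are equivalent.

(ii) $\Rightarrow$ (iii). By Lemma 2.4, it suffices to show that after one band-pass move the new link has a marking with the same $\ell$ and $\Theta$. Let $H\subset E$ be the 0-framed Hopf link realizing the move. Since the bands are good, each $\theta_a$ has degree zero on every lift of $H$. After a homotopy rel boundary, all the $\theta_a$ vanish near the lifts of $H$.

Perform the surgery and extend the $\theta_a$ by zero. The framings are even, so the spin structure away from $H$ is unchanged. We obtain a marking of the new link with the same boundary values, the same differential forms and the same spin level surfaces. Its invariants are therefore the same.

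(iii) $\Rightarrow$ (i). By relabeling and Lemma 2.4, we may assume that $\ell'=\ell$ and $\Theta'=\Theta$. By Lemmas 2.5 and 2.6, $Y(L,L')$ bounds a compact spin 4-manifold $X$ over $B$. Attach $N_i\times I$ to $X$ along $\partial N_i\times I$ for each $i$. The result $W$ is a spin manifold over $B\pi$ with $\partial W=\partial(M\times I)$. It contains disjoint annuli $C=\bigcup K_i\times I$ from $L$ to $L'$.

**Claim.** *We can choose $X$ so that $W$ is connected, $\pi_1W\to\pi$ is an isomorphism, and $W\cup-(M\times I)$ is zero in $\Omega_4^{\rm spin}(B\pi)$.*

**Proof.** For the last condition, add to $X$ a closed manifold representing the opposite class, mapped to $B$ through the section $B\pi\subset B$. Make $X$ connected by interior connected sums.

The map $\pi_1W\to\pi$ is onto, and its kernel is normally generated by finitely many loops. Push these loops into $X$. Their images lie in $\ker(\pi_1B\to\pi)=\bigoplus_S\mathbb Z$. This group is generated by the images of conjugates of meridians of $C$, and those conjugates are trivial in $\pi_1W$. After multiplying by them, we may assume that the loops are trivial in $\pi_1B$.

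Now do surgery on the loops inside $X$, with framings compatible with the spin structure. The map to $B$ extends, the bordism class is unchanged, and $\pi_1W$ becomes $\pi$. $\Box$

By Lemma 2.7, after adding copies of $S^2\times S^2$ to $X$, we may identify $W$ with $(M\times I)\#k(S^2\times S^2)$ rel boundary. The map to $B$ extends over the new summands.

Let $C_a$ be the lift of $C$ containing $K_a$. Extend $\theta_a:\widetilde X\to\mathbb R/\mathbb Z$ over the tubes $N_b\times I$, $b\ne a$, by $\ell(a,b)s$. A regular level set is a compact 3-manifold. Its boundary consists of a parallel copy of $C_a$ and surfaces in $\partial\widetilde W$. So $C_a$ is zero in $H_2(\widetilde W,\partial\widetilde W)$, and has intersection number zero with every closed oriented surface. Hence $C$ is neutral, and Lemma 2.1 gives (i). $\Box$

**Proof of Theorem 1.3.** (i) Finiteness of the support follows from compactness of Seifert surfaces. Evenness was shown when $\widehat\Sigma_A$ was defined. Conversely, start with a trivial link. A crossing change along an arc whose lift joins $K_a$ to $K_b$ changes $\ell$ by $\pm|\Gamma_{\{a,b\}}|$ on the orbit of $\{a,b\}$, and nowhere else. Either sign can be chosen, so every such function occurs.

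(ii) By Lemmas 2.5 and 2.6, any two values differ by an element of $D$. It remains to realize the generators of $D$.

Given $a,b,c\in S$, not necessarily distinct, join meridians of $K_a,K_b,K_c$ by a tripod in $\widetilde E$. Choose this graph so that it projects to an embedded graph in $E$, and let $V$ be a regular neighborhood of the projection. Borromean surgery along $V$ changes the link by a $\Delta$-move [4], [9]. It replaces $V$ by a handlebody $V'$, by a gluing map that acts trivially on $H_1(\partial V)$. The union $V\cup-V'$ is a 3-torus whose coordinate circles are the three meridians.

The spin structure and the maps $\theta_d$ extend over $V'$ and its lifts. This gives a marked link $L'$ with the same $\ell$, and $Y(L,L')$ is bordant over $B$ to that 3-torus. Each lift of the torus contributes $\pm1$ to $t$ if its three meridians belong to the three lifts in question, and $0$ otherwise.

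Its contribution to the Arf invariant of $\widehat\Sigma_A$ depends only on which meridians belong to lifts in $A$, and so can be computed for knots in $S^3$. If all three do, the contribution is $1$, since a $\Delta$-move changes the Arf invariant of a knot [12]. Otherwise it is $0$, since the move becomes trivial when one strand is deleted.

Hence $\Theta-\Theta'=\pm\Theta(y(a,b,c))$, and interchanging two of the labels reverses the sign. These elements generate $D$. $\Box$

**Proof of Corollary 1.4.** In both cases $n=1$ and $\pi$ is abelian. So $\Psi$ acts trivially on $\pi$-invariant functions, and every invariant $f$ is admissible because $\pi$ is finite.

For $\pi=\mathbb Z_2$, the linking number is even, $D=\mathbb Z_2\oplus\mathbb Z_2$, and $\delta_\ell f=0$ for all $f$.

For $\pi=\mathbb Z_3$, we have $D=\mathbb Z\oplus\mathbb Z_2\oplus\mathbb Z_2$, with coordinates $(t/3,\alpha,\beta)$. Write $f(a,b)=F(b-a)$. Then $\delta_\ell f=(F(1)-F(2))\,(k,0,k)$, and the subgroup generated by $(k,0,k)$ has index $4|k|$.

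Both statements now follow from Theorems 1.2 and 1.3. $\Box$
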